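\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\calB{\mathcal{B}}
\def\calC{\mathcal{C}}
\def\calE{\mathcal{E}}
\def\calH{\mathcal{H}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Infinite multiplicity without symmetry]{Infinite multiplicity without symmetry for an inhomogeneous elliptic equation on $\R^N$: the sharp range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $\Delta u+K(x)u^p+\mu f(x)=0$ on $\R^N$, $N\ge3$, when $K$ and $f$ have no symmetry and $K$ is not close to a radial function.
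Let $K$ be positive with $x\cdot\nabla K\le\beta K$ near infinity, or let $K\ge0$ be homogeneous of degree $\beta$.
If $\frac{N+2+2\beta}{N-2}<p\le\frac{N+2}{N-2}$, then there is a continuum of slow-decay solutions for every $\mu$ below the existence threshold.
For homogeneous $K$ and small $\mu$ there are also bounded solutions of arbitrarily large height and a singular solution.
The upper bound on $p$ is sharp: for every larger $p$ there is a homogeneous weight for which there is no bounded solution if $\mu=0$, and exactly one if $\mu>0$ is small.
At the endpoint we prove that every smooth function which tends to zero at infinity and has negative radial derivative outside a ball is the scalar curvature of a continuum of conformal metrics on $\R^N$.
\end{abstract}
\maketitle

\section{Introduction and main theorems}
The subject of this paper is the problem
\begin{equation}\label{PDE}
\begin{cases}
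\Delta u+K(x)u^p+\mu f(x)=0&\text{in }\R^N,\\
u>0&\text{in }\R^N,
\end{cases}
\end{equation}
with $N\ge3$, $p>1$ and $\mu\ge0$.
For $\mu=0$ and $p=\frac{N+2}{N-2}$ it says that the metric $u^{4/(N-2)}|dx|^2$ has scalar curvature $\frac{4(N-1)}{N-2}K$; see \cite{N82,DN85}.
The forced equation comes from limit theorems for super-Brownian motion \cite{L93,B96}.
The radial theory suggests that \eqref{PDE} should have infinitely many solutions when $K$ behaves like $|x|^\beta$ at infinity, $\beta>-2$, and $p$ exceeds the critical exponent
\[
p_S(\beta):=\frac{N+2+2\beta}{N-2}.
\]
We determine the exponents for which this remains true when the angular dependence of $K$ is arbitrary.

The functions $K$ and $f$ are always continuous on $\R^N\setminus\{0\}$, with $f\ge0$, $f\not\equiv0$ and
\begin{equation}\label{data}
|K(x)|+f(x)=O(|x|^\alpha)\ \text{ as }x\to0,\qquad f(x)=O(|x|^{-q})\ \text{ as }|x|\to\infty,
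\end{equation}
for some $\alpha>-2$ and $q>N$. We consider two classes of weights.
\begin{itemize}
\item[(K1)] There is $R_0>0$ such that, on $\{|x|\ge R_0\}$, $K$ is of class $C^1$, $K>0$ and $x\cdot\nabla K\le\beta K$.
\item[(K2)] $K(x)=|x|^\beta k(x/|x|)$, where $k\in C^1(S^{N-1})$, $k\ge0$ and $k\not\equiv0$. Here we put $R_0:=1$.
\end{itemize}

\begin{definition}
A solution of \eqref{PDE} is a positive function $u\in C(\R^N)$ satisfying the equation in the sense of distributions.
A singular solution is a positive function $u\in C(\R^N\setminus\{0\})$ which satisfies the equation away from the origin and tends to $\infty$ as $x\to0$.
Either one is called slow-decay if $\limsup_{|x|\to\infty}|x|^{N-2}u(x)=\infty$.
\end{definition}

If $K\ge0$, let $\mu^*$ be the supremum of those $\mu$ for which \eqref{PDE} has a solution.
In our setting $\mu^*>0$, and there is a minimal solution $u_\mu$ for $0<\mu<\mu^*$; see \cite{IK} and Lemma~\ref{minimal}.
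We put $u_0:=0$. We call $\mu$ \emph{admissible} if $\mu=0$, or if $K\ge0$ and $0<\mu<\mu^*$.
Thus for $\mu=0$ a weight in (K1) may change sign in $B_{R_0}$.

Our first theorem gives infinite multiplicity for all admissible $\mu$.

\begin{theorem}\label{T1}
Let $-2<\beta<0$ and $p_S(\beta)<p\le p_S(0)$. Assume {\rm(K1)} or {\rm(K2)}, and let $\mu$ be admissible.
Then there are a ball $B$ and $\zeta_0>0$ such that, for every $\zeta\in(0,\zeta_0)$, \eqref{PDE} has a slow-decay solution $u$ with
\[
\max_{\overline B}(u-u_\mu)=\zeta.
\]
These solutions are bounded and satisfy $\liminf_{|x|\to\infty}|x|^{\frac{N-2}2}u(x)>0$ if {\rm(K2)} holds, or if {\rm(K1)} holds and
\begin{equation}\label{tame}
|x||\nabla K|+|x|^2|\nabla^2K|\le CK\quad\text{for large }|x|.
\end{equation}
\end{theorem}

For homogeneous weights and small $\mu$ every height is attained, and a singular solution appears in the limit. Let $\theta:=\frac{2+\beta}{p-1}$.

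\begin{theorem}\label{T2}
Let $-2<\beta<0$ and $p_S(\beta)<p\le p_S(0)$, and assume {\rm(K2)}. There is $\mu_1>0$ such that the following hold for $0\le\mu<\mu_1$.
\begin{enumerate}
\item Theorem~\ref{T1} holds with $\zeta_0=\infty$. In particular, the bounded solutions of \eqref{PDE} are not uniformly bounded.
\item A sequence of bounded solutions converges in $C^1_{\rm loc}(\R^N\setminus\{0\})$ to a singular slow-decay solution $u^*$, and $C^{-1}|x|^{-\theta}\le u^*\le C|x|^{-\theta}$ near the origin.
\end{enumerate}
\end{theorem}

In the geometric case no rate of decay is needed.

\begin{theorem}\label{T3}
Let $K\in C^\infty(\R^N)$ satisfy $K>0$ and $x\cdot\nabla K<0$ for large $|x|$. Assume that
\[
\lim_{|x|\to\infty}K(x)=0\qquad\text{or}\qquad-\infty\le\int_{\R^N}x\cdot\nabla K\,dx<0.
\]
Then $K$ is the scalar curvature of $u^{4/(N-2)}|dx|^2$ for a continuum of positive functions $u\in C^\infty(\R^N)$.
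If {\rm(K1)} holds for some $\beta<0$ and \eqref{tame} holds, then these metrics can be taken complete.
\end{theorem}

The radial theory has no upper bound on $p$: the equation $\Delta u+|x|^\beta u^p=0$ has a continuum of bounded solutions for every $p>p_S(\beta)$.
Without symmetry the bound $p\le p_S(0)$ cannot be removed.

\begin{theorem}\label{T4}
Let $\beta>-2$ and $p>\max\{p_S(0),p_S(\beta)\}$. There is a weight $K$ satisfying {\rm(K2)}, with $k\in C^\infty(S^{N-1})$, such that the following hold.
\begin{enumerate}
\item For $\mu=0$, \eqref{PDE} has no bounded solution.
\item For each $f$ there is $\mu_2>0$ such that \eqref{PDE} has exactly one bounded solution for $0<\mu<\mu_2$.
\end{enumerate}
\end{theorem}

Theorems~\ref{T1} and \ref{T4} together give the exact range of exponents.

\begin{corollary}
Let $\beta>-2$ and $p>p_S(\beta)$. The following are equivalent.
\begin{itemize}
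\item[(i)] $p\le\frac{N+2}{N-2}$.
\item[(ii)] For every $K$ in {\rm(K2)}, \eqref{PDE} with $\mu=0$ has a bounded solution.
\item[(iii)] For every $K$ in {\rm(K2)}, every $f$ and every $\mu\in(0,\mu^*)$, \eqref{PDE} has infinitely many bounded solutions.
\end{itemize}
\end{corollary}

The weight in Theorem~\ref{T4} vanishes outside a thin cone. We do not know whether $k$ can be taken strictly positive, and the theorem makes no claim about unbounded solutions.
\bigskip

We now compare these results with earlier work.
For $\mu=0$, Ni \cite{N82} found infinitely many solutions, without symmetry, when $|K|$ decays at a power rate faster than $|x|^{-2}$.
For more slowly decaying weights, the results of \cite{N82,DN85} on nonincreasing $K$ require radial symmetry. Theorem~\ref{T3} is a nonradial counterpart of those results.
Nonradial weights which are perturbations of $c|x|^\beta$ at infinity were treated by Gui \cite{G96}.
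Bae and Ni \cite{BN01} and Bae, Chang and Pahk \cite{BCP02} obtained results of this kind for small $\mu>0$.
These works build barriers from ordered radial solutions, so $p$ has to be at least the Joseph--Lundgren exponent.
Lai and Ge \cite{LG11} treated $K\equiv1$ and certain $f$ vanishing on a large ball, by a Lyapunov--Schmidt reduction around the radial solution.
Ishige and Katayama \cite{IK} studied the threshold $\mu^*$ and the minimal solutions for general data.

The closest work is that of Katayama and Miyamoto \cite{KM}, who related infinite multiplicity to the existence of a singular solution for radial data.
For $K=|x|^\beta$, radial $f$, small $\mu$ and $p>p_S(\beta)$ they obtained a singular solution. Below the Joseph--Lundgren exponent they also obtained an unbounded family of bounded solutions, by counting intersections.
For $p\le p_S(0)$, Theorem~\ref{T2} gives both conclusions with no symmetry of $K$ or $f$.
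Theorem~\ref{T4} shows that for $p>p_S(0)$ their multiplicity result does not extend to all homogeneous weights.
To our knowledge, continua of solutions for weights comparable to $|x|^\beta$, $\beta>-2$, were known only for weights that are radial or asymptotically radial.
\bigskip

For the existence theorems we replace shooting by a degree argument for the problem in $B_R$ with boundary value $u_\mu+\tau$, where $\tau\ge0$ is a free constant.
The Pohozaev identity excludes small nontrivial solutions with $\tau=0$, and blow-up cannot occur where $K$ decreases along rays.
It follows that every small height is attained in a fixed ball, uniformly in $R$, and we let $R\to\infty$.

For Theorem~\ref{T4} we show that a bounded solution can never become large, in the scale invariant sense, along a thin cone.
The tool is a Pohozaev identity for a vector field which, on the cone, is nearly a dilation about a point of the axis.
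Vector fields adapted to a thin tube were used by Molle and Passaseo \cite{MP21} for Dirichlet problems.
Here there is no boundary condition, so we write the identity in terms of the Newton kernel and separate close pairs of points from distant ones, as in \cite{O26}.

The paper has five sections. Section~2 contains the a priori estimates, and Section~3 treats the problem in a ball.
Theorems~\ref{T1}--\ref{T3} are proved in Section~4 and Theorem~\ref{T4} in Section~5.

\section{A priori estimates}
We write $\Gamma(x)=c_N|x|^{2-N}$ for the fundamental solution, $Gg:=\Gamma*g$, and $\nabla_T$ for the tangential gradient on spheres.
Solutions belong to $W^{2,s}_{\rm loc}(\R^N\setminus\{0\})$ for all $s<\infty$, and $|x||\nabla u|$ is bounded near $0$.
By \eqref{data}, $K,f\in L^s_{\rm loc}(\R^N)$ for some $s>N/2$, so the H\"older and Harnack estimates hold across the origin.
For $X=\varphi(x)x$ and a $C^1$ function $\Phi(x,v)$ we shall use the Pohozaev identity
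\begin{multline}\label{Poh}
\int_{B_R}\Big\{DX(\nabla v,\nabla v)-\dv X\Big(\frac{|\nabla v|^2}2-\Phi\Big)+X\cdot\Phi_x+(\Delta v+\Phi_v)X\cdot\nabla v\Big\}\\
=R\int_{\partial B_R}\varphi\Big(\frac{v_r^2-|\nabla_Tv|^2}2+\Phi\Big).
\end{multline}

In the next two lemmas $1<p\le p_S(0)$, $\Omega$ is a bounded open set, and the $u_j$ are positive continuous functions satisfying
\begin{equation}\label{seq}
\Delta u_j+K_ju_j^p+f_j=0\ \text{ in }\Omega,\qquad 0\le K_j\to K_0\ \text{ in }C^1(\overline\Omega),\qquad0\le f_j\le C.
\end{equation}
The first lemma is essentially the Harnack inequality of Chen and Lin \cite{CL97}.
Since we need varying coefficients and a forcing term, we give a proof. It follows their method, in the moving sphere form of \cite{Z02}.
We use the theorem of \cite{GS81,CGS89}: a positive solution of $\Delta U+U^p=0$ in $\R^N$ with $1<p\le p_S(0)$ exists only if $p=p_S(0)$, and it then has the form $c(\lambda^2+|y-y_0|^2)^{-(N-2)/2}$.

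\begin{lemma}\label{energy}
Assume \eqref{seq}. If $K_0>0$ and $\nabla K_0\ne0$ in $\Omega$, then $\{u_j\}$ is bounded in $H^1_{\rm loc}(\Omega)$.
\end{lemma}
\begin{proof}
By translation, scaling and the Caccioppoli inequality, it suffices to bound $\int_{B_1}u_j^{p+1}$ when $\overline{B_4}\subset\Omega$.
Let $M_j:=\max_{\overline{B_1}}u_j$ and $m_j:=\min_{\overline{B_3}}u_j$.
The Green representation in $B_4$ gives $\int_{B_1}u_j^p\le Cm_j$, and hence $m_j\le C$.
It is therefore enough to bound $M_jm_j$. Suppose that $M_jm_j\to\infty$ along a subsequence.

Let $x_j$ maximize $(2-|x|)^{2/(p-1)}u_j$ on $\overline{B_2}$, and let $\lambda_j:=u_j(x_j)^{-(p-1)/2}$.
Then $u_j(x_j)\ge cM_j$ and $(2-|x_j|)/\lambda_j\to\infty$.
Along a subsequence $x_j\to x_0$, and $U_j(y):=\lambda_j^{2/(p-1)}u_j(x_j+\lambda_jy)$ converges in $C^1_{\rm loc}$ to a positive entire solution of $\Delta U+K_0(x_0)U^p=0$. Thus $p=p_S(0)$.
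Let $e:=\nabla K_0(x_0)/|\nabla K_0(x_0)|$, and let $\Lambda$ be a large number to be fixed.
After multiplying $\lambda_j$ by a constant and replacing $x_j$ by $x_j-\lambda_j\Lambda e$, we have
\[
U(y)=c_0(1+|y-\Lambda e|^2)^{-\frac{N-2}2},
\]
with $c_0$ independent of $\Lambda$.
Choose $\delta_j\to0$ with $\delta_j^{N-2}\lambda_j^{-(N-2)/2}m_j\to\infty$; then $\lambda_j/\delta_j\to0$.
For $\rho\in[\Lambda-1,\Lambda+1]$ put
\[
y^\rho:=\frac{\rho^2y}{|y|^2},\qquad U_j^\rho(y):=\Big(\frac\rho{|y|}\Big)^{N-2}U_j(y^\rho),\qquad A_\rho:=\Big\{\frac{\rho^2\lambda_j}{\delta_j}<|y|<\rho\Big\}.
\]
By the choice of $\delta_j$, $U_j^\rho\to\infty$ uniformly on the inner boundary of $A_\rho$. A computation gives
\begin{equation}\label{bubble}
(U/c_0)^{-\frac2{N-2}}-(U^\rho/c_0)^{-\frac2{N-2}}=(1+\Lambda^2-\rho^2)(1-|y|^2/\rho^2).
\end{equation}
Uniformly in $\rho$ and $y\in A_\rho$,
\[
K_j(x_j+\lambda_jy^\rho)-K_j(x_j+\lambda_jy)=\lambda_j|\nabla K_0(x_0)|\Big(\frac{\rho^2}{|y|}-|y|\Big)\Big(\frac{e\cdot y}{|y|}+o(1)\Big).
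\]
Outside $\Sigma:=\{e\cdot y>|y|/2\}$ we have $U^p\le C\Lambda^{-N-2}$. The rescaled forcing term is nonnegative and is $o(\lambda_j)$.
Hence, for large $j$, if $U_j^\rho\ge U_j$ in $A_\rho$, then
\begin{equation}\label{msph}
-\Delta(U_j^\rho-U_j)\ge\lambda_jg_\rho\ \text{ in }A_\rho,\qquad g_\rho:=c_1(\rho-|y|)U^p\one_\Sigma-C_1\Lambda^{-N}|y|^{-1},
\end{equation}
where $c_1,C_1>0$ do not depend on $\Lambda$.

Let $-\Delta h_\rho=g_\rho$ in $B_\rho$ with $h_\rho=0$ on $\partial B_\rho$.
The Green function of $B_\rho$ at $(y,\bar y)$ is at least $c\rho^{-N}(\rho-|y|)(\rho-|\bar y|)$, and $-\Delta(\rho-|y|)=(N-1)/|y|$.
If $10\le|\xi|\le\Lambda/4$ and $\xi\cdot e\le-|\xi|/2$, then $\bar y=\Lambda e+\xi$ lies in $\Sigma$ and $\rho-|\bar y|\ge|\xi|/4$.
So $\int_{B_\rho\cap\Sigma}(\rho-|\bar y|)^2U^p\,d\bar y\ge c\log\Lambda$, and
\[
h_\rho\ge(c\log\Lambda-C)\Lambda^{-N}(\rho-|y|).
\]
We fix $\Lambda$ so that $h_\rho\ge0$. Also $h_\rho\le C_\Lambda(\rho-|y|)$.

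Let $W_\rho:=U_j^\rho-U_j-\lambda_jh_\rho$, and first take $\rho=\Lambda-1$.
By \eqref{bubble} there is a small $s>0$ with $\min_{|y|=s}U^\rho>\max_{|y|\le s}U$.
For large $j$ we then have $U_j^\rho-U_j\ge c(\rho-|y|)$ in $A_\rho$. For $|y|\ge s$ this follows from \eqref{bubble} and the $C^1$ convergence, and for $|y|<s$ from the superharmonicity of $U_j^\rho$.
Thus $W_{\Lambda-1}\ge0$.

Now fix a large $j$. Whenever $W_\rho\ge0$ in $A_\rho$, we have $U_j^\rho\ge U_j$, so $W_\rho$ is superharmonic by \eqref{msph}.
It is positive on the inner boundary. By the strong maximum principle and Hopf's lemma, $W_\rho\ge c(\rho-|y|)$ for some $c>0$.
As $W_\rho(\rho\,\cdot)$ depends continuously on $\rho$ in $C^1$, nonnegativity persists for nearby $\rho$.
Consequently $W_{\Lambda+1}\ge0$. Letting $j\to\infty$ gives $U^{\Lambda+1}\ge U$ in $B_{\Lambda+1}\setminus\{0\}$, contrary to \eqref{bubble}.
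\end{proof}

\begin{lemma}\label{noconc}
Assume \eqref{seq}, and that $x\cdot\nabla K_0\le\beta K_0$ in $\Omega$ for some $\beta<0$.
\begin{itemize}
\item[(i)] If $\{u_j\}$ is bounded in $H^1_{\rm loc}(\Omega)$, then it is bounded in $L^\infty_{\rm loc}(\Omega)$.
\item[(ii)] Let $\Omega=\{r<|x|<R\}$ and let $u_j\in C(\overline\Omega)$ be bounded in $H^1(\Omega)$. Suppose that $u_j=\psi+\tau_j$ on $\partial B_R$, where $\{\tau_j\}$ is a bounded sequence of constants and $\Delta\psi$ is bounded near $\overline\Omega$. Then $\{u_j\}$ is also uniformly bounded near $\partial B_R$.
\end{itemize}
\end{lemma}
\begin{proof}
For $p<p_S(0)$ this is the usual bootstrap, so let $p=p_S(0)$. We may pass to subsequences.
Let $u_j\rightharpoonup u$, $f_j\rightharpoonup f_0$ weakly$^*$ and $\tau_j\to\tau$.
The limit $u$ is an $H^1$ weak solution, hence of class $W^{2,s}$ for all $s<\infty$ by \cite{BK79}, up to $\partial B_R$ in case (ii).
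By Moser iteration, $\{u_j\}$ is bounded near every point at which the weak limit of $u_j^{p+1}dx$ has mass below a fixed positive constant.
So $u_j\to u$ in $C^1_{\rm loc}$ away from a discrete set of concentration points.

Suppose that $x_0$ is such a point. Let $\varphi\ge0$ be a cutoff function, equal to $1$ near $x_0$, whose support contains no other concentration point. On this support
\[
(u_j^{p+1}-u^{p+1})\,dx\rightharpoonup\nu_0\delta_{x_0},\qquad(|\nabla u_j|^2-|\nabla u|^2)\,dx\rightharpoonup m_0\delta_{x_0},
\]
where $\nu_0>0$, and $m_0>0$ by the Sobolev inequality.
Testing \eqref{seq} with $\varphi(u_j-u)$, or with $\varphi(u_j-u-\tau_j+\tau)$ in case (ii), gives $m_0=K_0(x_0)\nu_0$.
Apply \eqref{Poh} to $u_j$ with $\Phi=K_jv^{p+1}/(p+1)$, and subtract the corresponding identity for $u$.
Since $\nabla u_j\to\nabla u$ in $L^1$, the left side tends to
\[
-\frac{N-2}2m_0+\frac{NK_0(x_0)+x_0\cdot\nabla K_0(x_0)}{p+1}\nu_0\le\frac{\beta m_0}{p+1}<0.
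\]
For an interior point there is no boundary term.
For $x_0\in\partial B_R$ the boundary values converge in $C^1$, so the right side has nonnegative lower limit by Fatou's lemma.
This is a contradiction.
\end{proof}

For homogeneous weights we use the Emden--Fowler transform. Put
\begin{gather*}
a:=N-2-2\theta,\qquad A:=\theta(N-2-\theta),\\
w(t,\omega):=e^{\theta t}u(e^t\omega),\qquad L:=e^{-\beta t}K(e^t\omega),\qquad g:=\mu e^{(2+\theta)t}f(e^t\omega).
\end{gather*}
Then $w_{tt}+aw_t+\Delta_\omega w-Aw+Lw^p+g=0$, and $a>0$ if $p>p_S(\beta)$. Define
\[
\calH(t):=\int_{S^{N-1}}\Big(\frac{|\nabla_\omega w|^2+Aw^2-w_t^2}2-\frac{Lw^{p+1}}{p+1}\Big),\qquad D(t):=\frac12\int_{S^{N-1}}w^2.
\]
If $u$ is bounded near the origin, then $\calH$, $D$ and $D'$ tend to $0$ exponentially as $t\to-\infty$. The equation gives
\begin{align}
\calH'&=\int_{S^{N-1}}\Big(aw_t^2+gw_t-\frac{L_tw^{p+1}}{p+1}\Big),\label{EF1}\\
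\frac{p-1}{p+1}\int_{S^{N-1}}Lw^{p+1}&=2\calH+\int_{S^{N-1}}(2w_t^2-gw)-D''-aD'.\label{EF2}
\end{align}

\begin{lemma}\label{homog}
Assume {\rm(K2)}, $-2<\beta<0$ and $p_S(\beta)<p\le p_S(0)$.
Let $u$ be a positive solution of the equation in $B_R$, of class $C^1$ up to $\partial B_R$, with $R^{\theta+1}|\nabla_Tu|\le C_0$ on $\partial B_R$.
Then $u\le C|x|^{-\theta}$ for $|x|\le e^{-4}R$, where $C$ is independent of $u$ and $R$.
\end{lemma}
\begin{proof}
Testing with $\varphi^2/u$ gives $\int Ku^{p-1}\varphi^2\le\int|\nabla\varphi|^2$ for $\varphi\in C_c^\infty(B_R)$.
By scaling, $\min_{\overline{B_r}}u\le Cr^{-\theta}$ for $r\le R$.
Since $u$ is superharmonic, this minimum is attained on $\partial B_r$. For $r\le R/3$ the mean of $u$ over $\partial B_r$ is at most $2^N$ times the minimum.
Thus, with $T:=\log R$, we have $\calH(T)\le C$ and $\|w(t)\|_{L^1}\le C$ for $t\le T-2$.
Now $L_t=0$ and $g\in L^2(\R\times S^{N-1})$, so \eqref{EF1} yields
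\begin{equation}\label{mono}
\calH'\ge\frac a2\|w_t\|_{L^2}^2-C\|g\|_{L^2}^2,\qquad\sup_{t\le T}\calH\le C,\qquad\int_{-\infty}^T\|w_t\|_{L^2}^2\,dt\le C.
\end{equation}
Let $t_0\le T-4$, $I:=[t_0-1,t_0+1]$ and $I':=[t_0-2,t_0+2]$.
Integrating \eqref{EF2} against a cutoff function gives $\int_I\int Lw^{p+1}\le C+C\int_{I'}D$.
By the definition of $\calH$ and by \eqref{mono},
\[
\int_I\|\nabla_\omega w\|_{L^2}^2\le C+C\int_{I'}D\le C+C\int_ID.
\]
For each $\delta>0$ we have $D\le\delta\|\nabla_\omega w\|_{L^2}^2+C_\delta\|w\|_{L^1}^2$. Hence $w$ is bounded in $H^1(I\times S^{N-1})$.
Lemma~\ref{noconc}(i), applied to any sequence of the functions $e^{\theta t_0}u(e^{t_0}x)$ on $\{e^{-1}<|x|<e\}$, shows that $w(t_0,\cdot)\le C$.
\end{proof}

\section{Minimal solution and problems in a ball}
The change of unknown in the next proof is of the type used by Brezis and Cabr\'e \cite{BC98}.

\begin{lemma}\label{minimal}
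Let $\beta>-2$ and $p>p_S(\beta)$, and let $K\ge0$ satisfy {\rm(K1)} or {\rm(K2)}. Then $\mu^*>0$.
For $0<\mu<\mu^*$ there is a minimal solution $u_\mu$, and
\begin{equation}\label{umu}
C^{-1}\mu(1+|x|)^{2-N}\le u_\mu\le C\mu(1+|x|)^{2-N},\qquad|x||\nabla u_\mu|\le Cu_\mu,
\end{equation}
where $C$ is independent of $\mu$ when $\mu$ is small. Moreover, there is $\delta\in(0,1)$ such that $V:=pKu_\mu^{p-1}$ satisfies
\begin{equation}\label{stab}
\int V\varphi^2\le(1-\delta)\int|\nabla\varphi|^2\quad\text{for }\varphi\in\mathcal D^{1,2}(\R^N).
\end{equation}
\end{lemma}
\begin{proof}
The potential $Gf$ is comparable to $(1+|x|)^{2-N}$. Since $K=O(|x|^\beta)$ at infinity and $\beta-(N-2)p<-N$, we have $G(K(Gf)^p)\le CGf$.
So for small $\mu$ the function $2\mu Gf$ is a supersolution of $u=G(Ku^p+\mu f)$.
Monotone iteration from $0$ shows that $\mu^*>0$. It also gives $u_\mu\ge\mu Gf$ for all $\mu<\mu^*$, lying below every nonnegative supersolution.

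Let $\mu<\mu'<\mu^*$, $F':=\mu'Gf$ and $s:=u_{\mu'}/F'$.
Put $\phi(s):=(s^{1-p}+c)^{-1/(p-1)}$, where $c>0$ is such that $\phi(1)=\mu/\mu'$.
Then $\phi$ is bounded and concave, and $s^p\phi'=\phi^p$. Hence $Z:=F'\phi(s)$ satisfies
\[
-\Delta Z\ge\phi'(s)(-\Delta u_{\mu'})+(\phi(s)-s\phi'(s))\mu'f\ge KZ^p+\phi(1)\mu'f.
\]
Thus $u_\mu\le Z\le CGf$. The gradient bound follows from interior estimates.

Finally let $\psi:=u_{\mu'}-u_\mu$ and $\tilde\psi:=\psi-(\mu'-\mu)Gf=G(K(u_{\mu'}^p-u_\mu^p))>0$.
As $\psi\le CGf$, we have $\tilde\psi\le(1-\delta)\psi$ for some $\delta\in(0,1)$.
By convexity, $-\Delta\tilde\psi\ge V\psi\ge(1-\delta)^{-1}V\tilde\psi$. Testing with $\varphi^2/\tilde\psi$ gives \eqref{stab}.
\end{proof}

In the rest of this section we assume the hypotheses of Theorem~\ref{T1}. If $\mu=0$, then $V=0$.
For $v:=u-u_\mu\ge0$ the equation becomes
\begin{equation}\label{veq}
\Delta v+\Phi_v(x,v)=0,\qquad\Phi(x,v):=K(x)\int_0^v\big((u_\mu+s)^p-u_\mu^p\big)\,ds.
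\end{equation}
There are $\delta_0,C_0>0$ such that
\begin{equation}\label{key}
N\Phi+x\cdot\Phi_x\le\Big(\frac{N-2}2-\delta_0\Big)v\Phi_v+C_0Vv^2
\end{equation}
for $|x|\ge R_0$, and for all $x\ne0$ under (K2). Indeed, by \eqref{umu} the left side is at most
\[
(N+\beta)\Phi+CKu_\mu\big((u_\mu+v)^p-u_\mu^p-pu_\mu^{p-1}v\big).
\]
The ratio of this expression to $v\Phi_v$ tends to $\frac{N+\beta}{p+1}<\frac{N-2}2$ as $v/u_\mu\to\infty$, and the expression is $O(Vv^2)$ when $v/u_\mu$ is bounded.
The constants $\delta_0,C_0$ are uniform for small $\mu$.

Put
\[
\calB(R):=\int_{\partial B_R}\big(R|\nabla_Tv|^2+R^{-1}v^2\big).
\]
Hardy's inequality reads $\int_{B_R}|x|^{-2}v^2\le C_H(\int_{B_R}|\nabla v|^2+\calB(R))$.
Since $|x|^2V\to0$ at infinity, we can fix $R_1\ge2R_0$ such that
\begin{equation}\label{smallV}
C_0C_H|x|^2V\le\delta_0/2\quad\text{for }|x|\ge R_1.
\end{equation}
The ball of Theorem~\ref{T1} is $B:=B_{3R_1}$.

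\begin{lemma}\label{gap}
Let $v\ge0$ solve \eqref{veq} on $\overline{B_R}$, $R>3R_1$, or on $\R^N$, and let $\zeta:=\max_{\overline B}v$. The constants below do not depend on $v$ or $R$.
\begin{itemize}
\item[(i)] $\int_{B_R}|\nabla v|^2\le C(\zeta^2+\zeta^{p+1}+\calB(R))$.
\item[(ii)] There is $\zeta_0>0$ with the following property. Suppose that $v=0$ on $\partial B_R$, or that $v$ is entire and $\liminf_{R\to\infty}\calB(R)=0$. If $\zeta<\zeta_0$, then $v\equiv0$.
\item[(iii)] If {\rm(K2)} holds and $\mu$ is small, then $\int_{B_R}|\nabla v|^2\le C\calB(R)$. Hence (ii) holds with $\zeta_0=\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Use \eqref{Poh} with $\varphi=0$ in $B_{R_1}$ and $\varphi=1$ outside $B_{2R_1}$.
By the Caccioppoli inequality, all integrals over $B_{2R_1}$ are $O(\zeta^2+\zeta^{p+1})$. From \eqref{key} and \eqref{smallV} we obtain
\[
\frac R2\int_{\partial B_R}v_r^2\le\Big(\frac{\delta_0}2-\frac{N-2}2\Big)\int_{B_R}|\nabla v|^2+\Big(\frac{N-2}2-\delta_0\Big)\int_{B_R}v\Phi_v+C(\zeta^2+\zeta^{p+1}+\calB(R)).
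\]
Now insert $\int_{B_R}v\Phi_v=\int_{B_R}|\nabla v|^2-\int_{\partial B_R}vv_r$, and absorb the last term by Young's inequality.

(ii) Let $\zeta\le1$, and in the first case extend $v$ by zero.
By (i) and Hardy's inequality, $v\in\mathcal D^{1,2}(\R^N)$ and $\|\nabla v\|_2\le C\zeta$.
Write $p=p_S(\beta')$, so that $\beta<\beta'\le0$. We have $|K|\le C|x|^{-2}$ in $B$ and $K\le C|x|^{\beta'}$ outside $B$.
The Hardy and Hardy--Sobolev inequalities give
\[
\int|K|v^{p+1}\le C\zeta^{p-1}\|\nabla v\|_2^2+C\|\nabla v\|_2^{p+1}\le C\zeta^{p-1}\|\nabla v\|_2^2.
\]
Since $|v\Phi_v|\le(1+\frac\delta2)Vv^2+C|K|v^{p+1}$, \eqref{stab} implies
\begin{equation}\label{contr}
\|\nabla v\|_2^2\le\int|v\Phi_v|\le\Big(1-\frac\delta2+C\zeta^{p-1}\Big)\|\nabla v\|_2^2.
\end{equation}
Thus $v\equiv0$ if $\zeta$ is small.

(iii) For small $\mu$, \eqref{key} and \eqref{smallV} hold for all $x\ne0$. Repeat the proof of (i) with $\varphi\equiv1$.
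The origin contributes nothing, because $v$ and $|x||\nabla v|$ are bounded there and $N\ge3$.
\end{proof}

\begin{lemma}\label{degree}
Let $R>3R_1$ and $\zeta>0$. Suppose that $0$ is the only nonnegative solution of \eqref{veq} in $B_R$ with $v=0$ on $\partial B_R$ and $\max_{\overline B}v\le\zeta$.
Then \eqref{veq} has a positive solution in $B_R$ which is constant on $\partial B_R$ and satisfies $\max_{\overline B}v=\zeta$.
\end{lemma}
\begin{proof}
Let $G_R$ be the Green operator of $B_R$. For $\tau\ge0$ consider the compact map
\[
T_\tau(v):=\tau+G_R\big[\Phi_v(\cdot,v_+)\big]\quad\text{on }C(\overline{B_R}).
\]
A fixed point is harmonic where it is negative, so it is nonnegative. By the Harnack inequality it is positive in $B_R$ or identically zero.

Consider the fixed points with $\max_{\overline B}v\le\zeta$.
The negative part $K_-$ is supported in $B$, and it vanishes if $\mu>0$. Hence $\zeta\ge v(0)\ge\tau-\zeta^p(GK_-)(0)$, so $\tau$ is bounded.
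By Lemma~\ref{gap}(i) these fixed points are bounded in $H^1(B_R)$.
By Lemma~\ref{noconc}, applied to $u_\mu+v$ in $\{R_1<|x|<R\}$, they satisfy $\|v\|_\infty<M$ for some $M$. Let
\[
\mathcal U:=\{v:\ \max_{\overline B}v<\zeta,\ \|v\|_\infty<M\}.
\]
By hypothesis $0$ is the only fixed point of $T_0$ in $\overline{\mathcal U}$.
As in \eqref{contr}, $v=sT_0(v)$ with $s\in[0,1]$ has no nonzero solution of small sup norm. So $\deg(I-T_0,\mathcal U,0)=1$.
For large $\tau$ there is no fixed point in $\overline{\mathcal U}$.
By homotopy invariance of the Leray--Schauder degree, some $T_\tau$ has a fixed point on $\partial\mathcal U$. It satisfies $\max_{\overline B}v=\zeta$.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}
\begin{proof}[Proof of Theorem~\ref{T1}]
Take $\zeta_0$ from Lemma~\ref{gap}, and let $0<\zeta<\zeta_0$.
For each large integer $j$, Lemma~\ref{degree} gives a positive solution $v_j$ in $B_j$ with $\max_{\overline B}v_j=\zeta$.
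The functions $u_\mu+v_j$ are locally uniformly bounded in $\{|x|>R_0\}$.
Under (K1) this follows from Lemmas~\ref{energy} and \ref{noconc}(i).
Under (K2) it follows from Lemma~\ref{homog}, since $\nabla_T(u_\mu+v_j)=\nabla_Tu_\mu=O(j^{1-N})$ on $\partial B_j$.
So a subsequence of $v_j$ converges locally uniformly in $\R^N$ to a solution $v$ of \eqref{veq} with $\max_{\overline B}v=\zeta$.
The Harnack inequality gives $v>0$, and $u:=u_\mu+v$ solves \eqref{PDE}.

By Lemma~\ref{gap}(ii), $\liminf_{R\to\infty}\calB(R)>0$. We claim that this implies
\begin{equation}\label{lower}
\liminf_{r\to\infty}\ r^{\frac{N-2}2}\max_{r\le|x|\le4r}v>0.
\end{equation}
Otherwise the quantity in \eqref{lower} tends to $0$ along a sequence $r_j\to\infty$.
Since $p>p_S(\beta)$, we have $|x|^2|\Delta v|\le Cv$ on the corresponding annuli, and interior gradient estimates give $\calB(2r_j)\to0$.
This proves \eqref{lower}, so $u$ is slow-decay.

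For the last assertion we first show that $|x|^2Ku^{p-1}\le C$ for large $|x|$. Under (K2), Lemma~\ref{homog} gives
\begin{equation}\label{univ}
u\le C|x|^{-\theta}\quad\text{in }\R^N,\ \text{with $C$ independent of $\zeta$.}
\end{equation}
Under (K1) and \eqref{tame}, let $r_j=|x_j|\to\infty$ and consider $(r_j^2K(x_j))^{1/(p-1)}u(r_jy)$ for $1/2<|y|<2$.
The forcing terms of these functions tend to $0$. A subsequence of their coefficients $K(r_jy)/K(x_j)$ converges in $C^1$ to some $K_0>0$ with $y\cdot\nabla K_0\le\beta K_0$.
Lemmas~\ref{energy} and \ref{noconc}(i) then give the bound.

Thus $|x|^2|\Delta v|\le Cv$ for large $|x|$, and the Harnack inequality holds uniformly on the annuli $\{r\le|x|\le4r\}$.
With \eqref{lower} this gives the lower bound.
For $r>R_0$ the mean of $v$ over $\partial B_r$ is a concave function of $r^{2-N}$, so it is bounded above as $r\to\infty$. Hence $u$ is bounded.
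\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Assertion (1) follows from the preceding proof and Lemma~\ref{gap}(iii).
For (2), let $u_j$ be the solutions obtained there for a sequence $\zeta_j\to\infty$.
By \eqref{univ}, a subsequence converges in $C^1_{\rm loc}(\R^N\setminus\{0\})$ to a function $u^*$ which solves the equation there and satisfies $u_\mu\le u^*\le C|x|^{-\theta}$.

Let $\lambda_j:=(\sup u_j)^{-1/\theta}\to0$.
The functions $\lambda_j^\theta u_j(\lambda_jx)$ have supremum $1$ and satisfy \eqref{univ}.
A subsequence converges locally uniformly, and in $C^1$ away from $0$, to a bounded function $U\not\equiv0$.
Then $|x|^\theta U$ cannot be constant along every ray.
So there is $c>0$ such that, for each fixed $t$ and all large $j$,
\[
\int_{-\infty}^t\|\partial_tw_j\|_{L^2}^2\ge c.
\]
We integrate the first inequality in \eqref{mono} and let $j\to\infty$.
The energy of $u^*$ then satisfies $\calH^*(t)\ge ac/4$ for all sufficiently negative $t$.
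On the other hand $w^*$ is bounded, so the Harnack inequality and gradient estimates give
\[
\calH^*(t)\le C\Big(\min_{S^{N-1}}w^*(t,\cdot)+\sup_{s\le t+1}\|g(s)\|_\infty\Big)^2.
\]
Since $g\to0$ as $t\to-\infty$, we conclude that $u^*\ge c|x|^{-\theta}$ near $0$. Being superharmonic, $u^*$ is positive everywhere.

Finally, the inequality of Lemma~\ref{gap}(iii) passes to the nonconstant function $u^*-u_\mu$.
So $\liminf\calB(R)>0$, and $u^*$ is slow-decay by the proof of \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
After multiplying $K$ by a constant, we have to solve \eqref{PDE} with $\mu=0$ and $p=p_S(0)$.
Let $K>0$ and $x\cdot\nabla K<0$ for $|x|\ge R_0$, and put $B:=B_{6R_0}$.

Suppose first that $\int x\cdot\nabla K\,dx<0$.
On each annulus $\{R_0\le|x|\le R\}$ we have $x\cdot\nabla K\le\beta_RK$ for some $\beta_R<0$.
Since $V=0$, Lemmas~\ref{gap}(i) and \ref{degree} hold for each fixed $R$, with $R_1=2R_0$ and with constants depending on $R$.
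By Lemmas~\ref{energy} and \ref{noconc}(i), positive solutions in expanding balls are locally uniformly bounded in $\{|x|>R_0\}$.
So the construction in the proof of Theorem~\ref{T1} applies, once the hypothesis of Lemma~\ref{degree} is verified for all small $\zeta$ and all large $R$.

If it fails, there are positive solutions $u_j$ in $B_{r_j}$, $r_j\to\infty$, which vanish on $\partial B_{r_j}$ and satisfy $\zeta_j:=\max_{\overline B}u_j\to0$.
By the local bounds and the Harnack inequality, $u_j/\zeta_j$ is locally bounded.
A subsequence converges to a nonnegative entire harmonic function, which must be the constant $1$.
The identity \eqref{Poh} with $X=x$ gives $\int_{B_{r_j}}(x\cdot\nabla K)u_j^{p+1}\ge0$. Hence, for every $r>R_0$,
\[
0\le\int_{B_r}(x\cdot\nabla K)(u_j/\zeta_j)^{p+1}\,dx\to\int_{B_r}x\cdot\nabla K\,dx.
\]
This is false for large $r$.

In the remaining case $K\to0$ and $x\cdot\nabla K\in L^1(\R^N)$. Integration along rays gives
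\[
\int_{|x|>R_0}K\le\frac1N\int_{|x|>R_0}|x\cdot\nabla K|<\infty,
\]
so $G|K|$ is bounded. This is the classical situation of \cite{N82}.
For each small $\tau>0$ the map $u\mapsto\tau+G(Ku^p)$ is a contraction on $\{u\in C(\R^N):\|u-\tau\|_\infty\le\tau/2\}$, and different $\tau$ give different solutions.

Under (K1) and \eqref{tame} we may increase $\beta$ so that $-2<\beta<0$.
Theorem~\ref{T1} then gives solutions with $u^{2/(N-2)}\ge c/|x|$ for large $|x|$. The corresponding metrics are complete.
\end{proof}

\section{Proof of Theorem \ref{T4}}
We start with a variable coefficient version of Pacard's small energy estimate \cite{P93}.

\begin{lemma}\label{epsreg}
Let $p>p_S(0)$ and $C_0\ge1$. There are $\eta_0,C>0$ with the following property.
Let $C_0^{-1}\le K\le C_0$, $|\nabla K|\le C_0$ and $f\ge0$ in $B_1$, and let $u$ be a positive continuous solution of $\Delta u+Ku^p+f=0$ in $B_1$.
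If $\eta:=\|u\|_{L^{p+1}(B_1)}+\|f\|_\infty\le\eta_0$, then $u(0)\le C\eta$.
\end{lemma}
\begin{proof}
By the local maximum principle for linear equations, it suffices to prove that $\sup_{B_{1/2}}u\le C$ when $\eta$ is small.
Otherwise there are $u_j$ with $\eta_j\to0$ and $\sup_{B_{1/2}}u_j\to\infty$.
The Caccioppoli inequality gives $u_j\to0$ in $H^1(B_{7/8})$.
As in Lemma~\ref{energy}, there are $x_j\in B_{3/4}$ and $\lambda_j\to0$ such that $\lambda_j^{2/(p-1)}u_j(x_j+\lambda_jy)\to U$ in $C^1_{\rm loc}(\R^N)$, with $U(0)=1$.

We use the Emden--Fowler transform centered at $x_j$ with $\beta=0$. Then $a>0$ and $|L_t|\le Ce^t$. Put
\[
Y(t):=\int_{-\infty}^t\int_{S^{N-1}}w_t^2,\qquad J(t):=\int_{-\infty}^te^s\int_{S^{N-1}}w^{p+1}\,ds.
\]
By \eqref{EF1}, $|\calH-aY|\le\frac a2Y+CJ+o(1)$ as $j\to\infty$.
Multiply \eqref{EF2} by $e^t$, integrate by parts, and use $D\le\delta\int w^{p+1}+C_\delta$ with small $\delta$. This gives
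\[
J\le Ce^t(Y+J+D+|D'|+1).
\]
So for $t$ below a constant independent of $j$,
\[
Y\le C(|\calH|+D+|D'|+e^t)+o(1).
\]
Averaging over $(t,t+1)$ and using $u_j\to0$ in $H^1\cap L^{p+1}$, we find $\limsup_jY(t)\le Ce^t$.
Since $\log\lambda_j\to-\infty$ and $t$ is arbitrarily negative, $y\cdot\nabla U+\frac2{p-1}U\equiv0$. This contradicts $U(0)=1$.
\end{proof}

From now on $\beta>-2$ and $p>\max\{p_S(0),p_S(\beta)\}$, so that $0<\theta<\frac{N-2}2$ and $a>0$.
We write $x=(x',z)$ and $y=(y',\bar z)$ in $\R^{N-1}\times\R$, and $e_N:=(0,1)$.
Fix an integer $m\ge N(p-1)/2$ and a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$.
For $0<\e\le1/4$ define
\[
\sigma:=\Big(\int_\e^1\ell^{2-N}\,d\ell\Big)^{-1},\qquad K(x):=\sigma\e^{1-N}z^\beta\chi\Big(\frac{|x'|}{\e z}\Big)^m\quad\text{for }z>0,
\]
and $K:=0$ for $z\le0$.
Then $K$ satisfies (K2) with smooth $k$, and it is supported in the cone $\calC:=\{|x'|\le\e z\}$. Also
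\begin{equation}\label{slice}
\lim_{\e\to0}\sigma=0,\qquad\sigma\e^{3-N}\le C,\qquad\int_{\R^{N-1}}K(x',z)\,dx'=c\,\sigma z^{N-1+\beta}.
\end{equation}
Constants below depend only on $N$, $p$, $\beta$, $m$ and $\chi$. In particular they do not depend on $\e$ or on the solution.

Let $u$ be a bounded solution of \eqref{PDE}. Put $F:=\mu Gf$, $d\nu:=Ku^p\,dx$ and
\[
\calE(r):=\sigma^{-1}r^{-a}\int_{z<r}u\,d\nu.
\]
We assume that $\mu\ge0$ is so small, depending on $\e$ and $f$, that
\begin{equation}\label{smallF}
|x|^\theta F+|x|^{\theta+1}|\nabla F|+|x|^{\theta+2}\mu f\le\sigma.
\end{equation}
The scaling $u\mapsto r^\theta u(rx)$, $f\mapsto r^{\theta+2}f(rx)$ preserves the equation and \eqref{smallF}, and it turns $\calE(r)$ into $\calE(1)$.

\begin{lemma}\label{mass}
We have $G(K|x|^{-\theta p})\le C|x|^{-\theta}$ on $\calC$. Moreover,
\[
u=F+G\nu\qquad\text{and}\qquad\nu(\{z<r\})\le C\sigma r^{N-2-\theta}\quad\text{for }r>0.
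\]
\end{lemma}
\begin{proof}
By homogeneity it suffices to prove the first bound for $z=1$.
The region $|\bar z-1|<\e$ contributes at most $C\sigma\e^{3-N}$. By \eqref{slice} the rest contributes at most
\[
C\sigma\int_{\bar z>0,\ |\bar z-1|>\e}|\bar z-1|^{2-N}\bar z^{N-3-\theta}\,d\bar z\le C.
\]
The Riesz decomposition gives $u=\inf u+F+G\nu$. Here $\inf u=0$, because $GK\equiv\infty$.

Let $d\omega:=K\one_{\{1<z<2\}}dx$, whose total mass is at most $C\sigma$.
On its support we have $G\omega\ge c\sigma\int_\e^{1/2}\ell^{2-N}d\ell\ge c$, by \eqref{slice}. Hence
\[
c\int u^p\,d\omega\le\int G\omega\,d\nu\le\int u\,d\omega\le\Big(\int u^p\,d\omega\Big)^{1/p}(C\sigma)^{1-1/p}.
\]
So $\nu(\{1<z<2\})\le C\sigma$. Now rescale and sum over dyadic intervals.
\end{proof}

The main estimate involves the truncated potential
\[
h(\ell):=\sigma+\int\max\{\ell,|y-e_N|\}^{2-N}\,d\nu(y).
\]

\begin{lemma}\label{virial}
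There are constants $\Lambda\ge5$ and $C$ such that, for $\Lambda\e\le\ell\le1$,
\[
\int_{|z-1|<\ell}u\,d\nu\le C\sigma\ell\big(h(\ell)^{p+1}+\calE(1)+\sigma\big).
\]
\end{lemma}
\begin{proof}
Since $p>p_S(0)$, we can fix $M\ge N+3+2|\beta|$ and then $\Lambda\ge5$ such that, with $\tau:=M/\Lambda$,
\[
\gamma:=\frac{N-2}2(1-2\tau)-\frac1{p+1}\Big(N+\frac{|\beta|}{M-1}\Big)>0.
\]
For $z>0$ put
\begin{gather*}
d(z):=\ell+|z-1|,\qquad b(z):=\Big(\frac\ell{d(z)}\Big)^M,\qquad\psi(z):=\min\{z,1\}\int_z^\infty b,\\
X(x):=\big(b(z)x',-\psi(z)\big).
\end{gather*}
We have $\int_0^\infty b\le\ell$, $bd\le\ell$ and $z\le d/\ell$. For $z\ge1$ we have $d\le z$ and $\psi=bd/(M-1)$. It follows that
\begin{equation}\label{elem}
|\psi'+b|\le2\ell\one_{z<1},\qquad0\le\frac\psi z\le\frac b{M-1}+\ell\one_{z<1},\qquad|x'|\le\frac{d(z)}\Lambda\ \text{ on }\calC.
\end{equation}

We integrate $KX\cdot\nabla u^{p+1}$ by parts, insert $\nabla u=\nabla F+\nabla\Gamma*\nu$, and symmetrize the double integral. The result is
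\begin{equation}\label{vir}
\frac{N-2}2\iint Q(x,y)\Gamma(x-y)\,d\nu(x)\,d\nu(y)=\int\frac{\dv(KX)}{p+1}u^{p+1}\,dx+\int X\cdot\nabla F\,d\nu,
\end{equation}
where $Q(x,y):=(X(x)-X(y))\cdot(x-y)/|x-y|^2$.
To justify this, note that on $\calC$ we have $X=O(|x|)$ at $0$ and $X=O(|x|^{1-M})$ at infinity.
Since $u$ is bounded, splitting at $|x-y|=|x|/2$ gives $\int|x-y|^{1-N}d\nu(y)=O(|x|^{1+\beta}+|x|^{-1})$.
So all the integrals converge absolutely, and there are no boundary terms.

\emph{The right side of \eqref{vir}.}
For $s:=|x'|/(\e z)$ we have $X\cdot\nabla s=s(b+\psi/z)\ge0$.
As $\chi$ is nonincreasing, $X\cdot\nabla K\le|\beta|K\psi/z$. Since $\dv X=(N-1)b-\psi'$, \eqref{elem} gives
\begin{equation}\label{rhs1}
\dv(KX)\le\Big(N+\frac{|\beta|}{M-1}\Big)bK+C\ell K\one_{z<1}.
\end{equation}
On $\calC$ we have $|X|\le2bz$ for $z\ge1$, $|X|\le2\ell z$ for $z<1$, and $b\le2\ell$ for $z<1/2$.
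By Lemma~\ref{mass} and $a>0$, $\int_{z<1}z^{-\theta}d\nu\le C\sigma$. Hence \eqref{smallF} gives
\begin{equation}\label{rhs2}
\int(bF+|X||\nabla F|)\,d\nu\le C\sigma\int b\,d\nu+C\ell\sigma^2.
\end{equation}

\emph{The left side of \eqref{vir}.}
Let $x,y\in\calC$, labelled so that $b(z)\ge b(\bar z)$. Then $b\ge b(\bar z)$ between $z$ and $\bar z$, and
\begin{equation}\label{bdiff}
0\le b(z)-b(\bar z)\le Mb(z)\frac{|z-\bar z|}{d(z)}.
\end{equation}
We write
\[
|x-y|^2Q=b(\bar z)|x'-y'|^2+(b(z)-b(\bar z))\,x'\cdot(x'-y')+(z-\bar z)\int_{\bar z}^z(-\psi').
\]
By \eqref{elem} and \eqref{bdiff},
\[
Q\ge b(\bar z)-\tau b(z)-2\ell(\one_{z<1}+\one_{\bar z<1}).
\]
If $|x-y|<d(z)/\Lambda$, then $b(\bar z)\ge(1-\tau)b(z)$ by \eqref{bdiff}. Therefore, for all $x,y\in\calC$,
\[
Q(x,y)\ge P(x,y)+P(y,x),\qquad P(x,y):=\frac{1-2\tau}2b(z)-b(z)\one_{|x-y|\ge d(z)/\Lambda}-2\ell\one_{z<1}.
\]
If $|x-y|\ge d(z)/\Lambda$, then $\max\{\ell,|y-e_N|\}\le2d(z)+|x-y|\le(2\Lambda+1)|x-y|$.
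So the integral of $\Gamma(x-y)\,d\nu(y)$ over such $y$ is at most $Ch(\ell)$. Using $G\nu=u-F$ we obtain
\begin{equation}\label{lhs}
\iint Q\,\Gamma\,d\nu\,d\nu\ge(1-2\tau)\int b(u-F)\,d\nu-Ch(\ell)\int b\,d\nu-4\ell\sigma\calE(1).
\end{equation}

Since $h\ge\sigma$, \eqref{vir}, \eqref{rhs1}, \eqref{rhs2} and \eqref{lhs} give
\[
\gamma\int bu\,d\nu\le Ch(\ell)\int b\,d\nu+C\ell\sigma(\calE(1)+\sigma).
\]
By Young's inequality $Chu^p\le\frac\gamma2u^{p+1}+Ch^{p+1}$. By \eqref{slice} and $z\le d/\ell$ we have $\int bK\,dx\le C\sigma\ell$.
As $b\ge2^{-M}$ for $|z-1|<\ell$, the lemma follows.
\end{proof}

\begin{lemma}\label{improve}
There are constants $\eta_1\in(0,1)$ and $C$ with the following property.
If $\Lambda\e\le1/2$, $\sigma\le\eta\le\eta_1$ and $\calE(r)\le\eta$, then
\[
r^\theta u\le C\eta^{\frac p{p+1}}\quad\text{on }\calC\cap\{z=r\}.
\]
\end{lemma}
\begin{proof}
We may assume that $r=1$. Let $W(\ell):=h(\ell)+\eta^{1/(p+1)}$.
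Lemma~\ref{mass} gives $h(1)\le C\sigma$, so $W(1)\le C\eta^{1/(p+1)}$.
Lemma~\ref{virial}, H\"older's inequality and \eqref{slice} give $\nu(B_\ell(e_N))\le C\sigma\ell W(\ell)^p$. Thus
\[
-W'(\ell)=(N-2)\ell^{1-N}\nu(B_\ell(e_N))\le C\sigma\ell^{2-N}W(\ell)^p\quad\text{for }\Lambda\e\le\ell\le1.
\]
Because $\sigma\int_\e^1\ell^{2-N}d\ell=1$, we get $W(\ell)^{1-p}\ge W(1)^{1-p}-C$.
For small $\eta_1$ this implies $W\le2W(1)$ on $[\Lambda\e,1]$.
Integrating the differential inequality once more, and using Lemma~\ref{virial} with $\ell=\Lambda\e$, we find
\begin{equation}\label{core}
h(\Lambda\e)\le C\eta^{\frac p{p+1}},\qquad\int_{B_{5\e}(e_N)}u\,d\nu\le C\sigma\e\eta.
\end{equation}

We next show that $\e^2Ku^{p-1}\le C$ in $B_{4\e}(e_N)$.
Let $x_0$ be a point of this ball with $k_0:=\chi(|x_0'|/(\e z_0))>0$, and let $\rho:=c\e k_0$ with a small constant $c$.
On $B_\rho(x_0)$ the weight $K$ is comparable to $\sigma\e^{1-N}k_0^m$, and $\rho|\nabla K|\le CK$. So
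\[
\tilde u(y):=(\rho^2K(x_0))^{\frac1{p-1}}u(x_0+\rho y)
\]
solves an equation as in Lemma~\ref{epsreg}, with a forcing term bounded by $Ck_0^{2/(p-1)}\sigma$.
By \eqref{core}, \eqref{slice} and the choice of $m$,
\[
\int_{B_1}\tilde u^{p+1}\le C(\sigma\e^{3-N})^{\frac{p+1}{p-1}}k_0^{\frac{2(p+1)}{p-1}+\frac{2m}{p-1}-N}\eta\le Ck_0^{\frac{2(p+1)}{p-1}}\eta.
\]
For small $\eta_1$, Lemma~\ref{epsreg} gives $\tilde u(0)\le Ck_0^{2/(p-1)}$, which is the required bound at $x_0$.

The Harnack inequality now gives
\[
\sup_{B_{2\e}(e_N)}u\le C\Big(\inf_{B_{2\e}(e_N)}u+\sigma\Big).
\]
The infimum is at most the mean of $F+G\nu$ over $\partial B_\e(e_N)$.
By Newton's theorem this mean is at most $Ch(\e)\le C\Lambda^{N-2}h(\Lambda\e)$. The lemma follows from \eqref{core}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
We fix a small constant $\eta\le\eta_1$, subject to the two conditions below.
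Then we fix $\e$ with $\Lambda\e\le1/2$ and $\sigma\le\eta$. This determines $K$.
Given $f$, we take $\mu_2\in(0,\mu^*)$ such that \eqref{smallF} holds for $0\le\mu<\mu_2$.

Let $u$ be a bounded solution. The function $\calE$ is continuous, and $\calE(r)=O(r^{\theta(p+1)})$ as $r\to0$.
Suppose that $\calE\le\eta$ on $(0,r]$. By Lemma~\ref{improve}, \eqref{slice} and the identity $N+\beta-\theta(p+1)=a$,
\[
\calE(r)\le C\eta^pr^{-a}\int_0^rz^{a-1}\,dz\le C\eta^p.
\]
Our first condition on $\eta$ is that $C\eta^p\le\eta/2$. By continuity, $\calE\le\eta$ on $(0,\infty)$. Hence
\begin{equation}\label{final}
|x|^\theta u\le C\eta^{\frac p{p+1}}\quad\text{on }\calC.
\end{equation}

The function $u_\mu$ also satisfies \eqref{final}, since it is a bounded solution if $\mu>0$ and is zero if $\mu=0$.
So $S:=\sup_\calC|x|^\theta|u-u_\mu|$ is finite.
By Lemma~\ref{mass} we have $u-u_\mu=G(K(u^p-u_\mu^p))$, and
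\[
S\le C\eta^{\frac{p(p-1)}{p+1}}S.
\]
Our second condition on $\eta$ is that the coefficient on the right is less than $1$.
Then $u=u_\mu$ on $\calC$, and therefore in $\R^N$.
For $\mu=0$ this contradicts $u>0$. For $0<\mu<\mu_2$ it shows that $u_\mu$ is the only bounded solution.
\end{proof}

\end{document}
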